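\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\last}{\mathrm{last}}
\newcommand{\hor}{D_{\rightarrow}}
\newcommand{\ver}{D_{\uparrow}}
\newcommand{\fend}{\mathsf{end}}
\newcommand{\fstep}{\mathsf{step}}
\newcommand{\fcopy}{\mathsf{copy}}

\title{Almost Hierarchical Information and\\ the Limits of Distributed Synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Distributed strategies can be synthesised automatically when the players are totally ordered by their information. Berwanger, Mathew, and van den Bogaard showed that it is enough for such an order to recur along every play, provided that the winning condition is observable, and they conjectured that this proviso can be dropped. We prove the conjecture, for any number of players, as a consequence of a more general result: synthesis is finite-state solvable under all $\omega$-regular winning conditions whenever every coalition has a member with boundedly many views compatible with the common knowledge of the coalition. The bound cannot be relaxed. If this number of views is unbounded, then it grows at least logarithmically with time, and logarithmic growth already makes the problem undecidable.
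\end{abstract}

\section{Introduction}

The aim of synthesis is to derive a reactive program from a description of its admissible behaviours. For a single component that sees everything its environment does, this amounts to solving an infinite game on a finite graph, and the theorem of \citet{BL69} provides a finite-state solution whenever there is a solution at all. When the program is spread over several components, each of them becomes a player who must act on a partial view of the play.

In this distributed form the problem is undecidable, already for two players \citep{PR79,PR90}. The classical remedy is to arrange the players in a hierarchy, so that each one observes at least as much as the next. Synthesis then becomes possible again \citep{PR79,PR90,KV01}, and for fixed communication architectures, \citet{FS05} showed that there is essentially no other decidable case.

On game graphs the flow of information can vary with the play, which leaves room for more. \citet{BMB18} proved that the hierarchy may change from one history to the next. They also introduced the weaker condition of \emph{recurring} hierarchical information, which asks only that every play pass infinitely often through a history where the information sets are totally ordered. For such games, they obtained finite-state solvability under winning conditions that all players can observe, and they conjectured that it holds under arbitrary $\omega$-regular conditions. The restriction is inherited from their method, the quotient of the epistemic unfolding by homomorphic equivalence due to \citet{BKP11}. It excludes specifications such as ``every request received privately by one component is eventually answered by another''. It is also the reason why the results of \citet{BMM17} on model checking strategic logics stop short of recurring hierarchies.

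Several other works go beyond strict hierarchies. \citet{BM17} solved games in which the current position becomes common knowledge again and again. \citet{BMR16} gave a retraction theorem that applies to unobservable objectives and yields finite-state strategies when the knowledge of the players can be kept bounded, for instance when everything is revealed with bounded delay. Closest to our subject is the recent work of \citet{BBFGNS26}, who determine the $\omega$-regular message adversaries under which synthesis is decidable for two processes connected by a lossy link. Their specifications need not be observable. Their procedure rests on the property that the view held by one of the two processes a bounded number of rounds ago is common knowledge; the same property, for coalitions of any size, is an intermediate step in Section~\ref{sec:recurring} below. Their theorem concerns two processes and a particular communication mechanism. Since their messages carry entire views, it is not an instance of our results.

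In this paper, we measure how far a game is from being hierarchical by a parameter that we call \emph{slack}. For a coalition at a given history, we count the views of each member that are compatible with the common knowledge of the coalition, and we take the least of these numbers. The slack is always one precisely when all histories yield hierarchical information. Our main theorem says that every game graph with bounded slack can be transformed into one with hierarchical observation, for the same number of players and independently of the winning condition. Hence, synthesis is finite-state solvable for these games, even though they may never return to a hierarchy and may keep private observations hidden forever.

Secondly, we show that recurring hierarchical information implies bounded slack, which proves the conjecture. In fact, it suffices that each coalition has a least informed member infinitely often, and different coalitions may have one in different rounds. This weaker condition is still decidable.

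Thirdly, we show that both results are optimal in their own terms. Among games whose slack after $t$ rounds is $O(f(t))$, synthesis is decidable if, and only if, $\liminf f(t)/\log t=0$. Likewise, exempting a single coalition of two or more players from the recurrence condition makes the problem undecidable. Finally, we exhibit games that have only finitely many epistemic models up to homomorphic equivalence, and for which synthesis is nevertheless undecidable. Thus, observability cannot be removed from the criterion of \citet{BKP11} itself.

\section{Preliminaries}

\subsection{Games on graphs}

We work in the model of \citet{BMB18}. Each player $i\in N=\{1,\dots,n\}$ has a finite nonempty set $A^i$ of \emph{actions} and a finite set $B^i$ of \emph{observations}; we write $A=A^1\times\dots\times A^n$. A \emph{game graph} $G=(V,E,(\beta^i)_{i\in N})$ has a finite set $V$ of positions with an initial position $v_0$, a set $E\subseteq V\times A\times V$ of moves, and observation functions $\beta^i\colon V\to B^i$. From each position there is at least one move for each action profile.

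A \emph{play} is an infinite path $v_0v_1\dots$ along moves, and a \emph{history} of length $t$ is a finite path $\pi=v_0\dots v_t$. We write $\last(\pi)=v_t$, and $\pi[s]=v_0\dots v_s$ for $s\le t$. The \emph{view} of player~$i$ at $\pi$ is the word $\beta^i(\pi)=\beta^i(v_1)\dots\beta^i(v_t)$. For a set $X$ of histories, $\beta^i(X)$ is the set of views of $i$ \emph{on}~$X$. We write $\pi\sim^i\pi'$ if $\beta^i(\pi)=\beta^i(\pi')$, and we call the $\sim^i$-class $P^i(\pi)$ of $\pi$ an \emph{information set}. Histories in one information set have the same length, and the players have perfect recall: $\pi\sim^i\pi'$ implies $\pi[s]\sim^i\pi'[s]$.

A \emph{strategy} for player~$i$ is a function $s^i$ from histories to $A^i$ that is constant on his information sets. The \emph{outcomes} of a profile $s=(s^i)_{i\in N}$ are the plays with $(v_t,s(v_0\dots v_t),v_{t+1})\in E$ for all~$t$. The choice among the available moves is attributed to Nature. A \emph{game} consists of a game graph and an $\omega$-regular winning condition $W\subseteq V^\omega$, and a profile is \emph{winning} if all its outcomes are in~$W$. The condition is \emph{observable} if it is expressed in terms of a colouring of positions that each player can read off his observation. We do not assume this.

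A game graph yields \emph{hierarchical observation} if the players can be listed in such a way that the observation of each player is a function of the observation of the preceding one. A history $\pi$ yields \emph{hierarchical information} if the sets $P^i(\pi)$ form a chain under inclusion. A game graph yields \emph{dynamic} hierarchical information if all its histories yield hierarchical information, and \emph{recurring} hierarchical information if every play has infinitely many prefixes that do.

\subsection{Automata}

A strategy is \emph{finite-state} if a Moore machine computes it from the view of the player. Synthesis is \emph{finite-state solvable} for a class of games if every game in the class that has a winning profile has a finite-state one, and there is an algorithm that, given a game from the class, decides whether such a profile exists and constructs one if so. When we say that synthesis is \emph{undecidable} for a class, we mean that neither the existence of a winning profile nor that of a finite-state one can be decided for the games in the class.

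Our positive results are reductions to the following theorem, which is stated in this form by \citet{BMB18}.

\begin{theorem}[\citealp{PR90,KV01}]\label{thm:classical}
Synthesis is finite-state solvable for games with hierarchical observation and $\omega$-regular winning conditions.
\end{theorem}

A relation on histories is \emph{regular} if a finite automaton recognises it by reading its arguments synchronously, with padding if necessary. Examples are the relations $\sim^i$, the prefix order, the lexicographic order, and equality of last positions. Relations that are first-order definable from regular ones are effectively regular, and first-order sentences about them are decidable \citep[see][]{BG00}. A \emph{regular signal} is a function from histories to a finite set in which every value has a regular preimage.

\begin{lemma}\label{lem:signals}
The following hold effectively.
\begin{enumerate}[(i)]
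\item A regular signal that is constant on the information sets of player~$i$ is computed by a Moore machine from the view of~$i$.
\item Let $\approx$ and $\equiv$ be regular equivalences that relate only histories of equal length, such that each $\equiv$-class is a union of at most $M$ classes of~$\approx$. Number these classes $1,2,\dots$ in the order of their lexicographically least elements. Then the number of the $\approx$-class of a history is a regular signal.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take a deterministic automaton that computes the signal and records the last position. The Moore machine maintains the set of states reached on the histories with the current view; all these states give the same value. For (ii), each of the $M$ possible values is first-order definable.
\end{proof}

\section{Hierarchies with Slack}\label{sec:slack}

A \emph{coalition} is a nonempty set $J\subseteq N$. A \emph{$J$-chain} is a finite sequence of histories in which any two neighbours are related by $\sim^j$ for some $j\in J$. The \emph{$J$-class} $C^J(\pi)$ consists of the histories joined to $\pi$ by a $J$-chain. It is a finite set, and it represents what is common knowledge among the members of $J$ at~$\pi$. Clearly $C^I(\pi)\subseteq C^J(\pi)$ if $I\subseteq J$. By perfect recall, $\pi'\in C^J(\pi)$ implies $\pi'[s]\in C^J(\pi[s])$.

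\begin{definition}
The \emph{slack} of a coalition $J$ at a history $\pi$ is
\[
\min_{i\in J}\ \bigl|\beta^i(C^J(\pi))\bigr| .
\]
We write $d_G(t)$ for the greatest slack of any coalition at any history of length at most~$t$. The game graph $G$ has \emph{bounded slack} if the function $d_G$ is bounded.
\end{definition}

Thus, in every coalition, someone knows only boundedly many bits more than what is commonly known. Who this is may depend on the history, and the others may know arbitrarily much more. For a simple example, let two players each receive an independent private bit in the first round, and let player~$1$ go on receiving private bits forever. The slack is at most~$2$, although no history of positive length yields hierarchical information.

We first note that a bound on the slack makes common knowledge accessible to automata.

\begin{lemma}\label{lem:regular}
Given $G$ and $c\ge 1$, it is decidable whether $d_G$ is bounded by~$c$. If it is, then the relation $\pi'\in C^J(\pi)$ is effectively regular for every coalition~$J$.
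\end{lemma}

\begin{proof}
Let $R_J$ be the regular relation of being joined by a $J$-chain of at most $2c$ histories. Suppose that $i\in J$ has at most $c$ views on a $J$-class. In a shortest chain between two histories of this class, any two entries with the same view of $i$ are neighbours, so the chain has at most $2c$ entries. Hence, if $d_G$ is bounded by $c$, then $R_J$ is the relation in the statement. It follows that $d_G$ is bounded by $c$ if, and only if, every $R_J$ is transitive and on each of its classes some member of $J$ has at most $c$ views. This is a first-order property.
\end{proof}

The rest of the section is devoted to our main theorem.

\begin{theorem}\label{thm:main}
Synthesis is finite-state solvable for games with bounded slack and arbitrary $\omega$-regular winning conditions.
\end{theorem}

Following \citet{BMB18}, we let the game be played by $n$ \emph{shadow players} who form a fixed hierarchy. In their construction, a shadow has exactly the information of some actual player. Our shadows have only the common knowledge of a coalition, and they choose a table with one action for each of boundedly many views, as in the common-information approach of \citet{NMT13}. The difficulty is that the least informed member of a coalition changes along the play, whereas a shadow cannot forget what he has been told. We therefore pass information to a shadow only when the corresponding part of the hierarchy can no longer be reversed. This moment can be recognised because the graph is finite.

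Let us fix a game graph $G$ with bounded slack and a bound $c$ on~$d_G$. By Lemma~\ref{lem:regular}, we can find such a bound by trying $c=1,2,\dots$

\subsection{Settled coalitions}

For a player $k$ and a history $\pi$, let
\[
Q^k(\pi):=\{\pi'\in P^k(\pi)\mid \last(\pi')=\last(\pi)\}.
\]
We say that player~$i$ is \emph{ahead of} player~$k$ at $\pi$ if $i$ has more than $c$ views on $Q^k(\pi)$.

\begin{lemma}\label{lem:ahead}
Let $i$ and $k$ be players.
\begin{enumerate}[(i)]
\item If $i$ is ahead of $k$ at $\pi$, then also at every history $\pi v$.
\item If $i$ is ahead of $k$ at $\pi$, then $k$ is not ahead of $i$ at $\pi$.
\item If $k$ has at most $c$ views on a set $X$ of histories, then $i$ has at most $c^2|V|$ views on the set of histories in $X$ at which $i$ is not ahead of~$k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every $\pi'\in Q^k(\pi)$ extends to a history $\pi'v\in Q^k(\pi v)$, and distinct views remain distinct.

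(ii) Both $Q^k(\pi)$ and $Q^i(\pi)$ are included in $C^{\{i,k\}}(\pi)$, on which one of the two players has at most $c$ views.

(iii) As $\pi$ ranges over the histories in question, there are at most $c|V|$ different sets $Q^k(\pi)$, and $i$ has at most $c$ views on each of them.
\end{proof}

\begin{definition}
A coalition $J$ is \emph{settled} at $\pi$ if, at every history in $C^J(\pi)$, each player in $J$ is ahead of each player outside~$J$.
\end{definition}

\begin{lemma}\label{lem:settled}
Let $\pi$ be a history.
\begin{enumerate}[(i)]
\item The coalitions settled at $\pi$ form a chain under inclusion, with greatest element~$N$.
\item A coalition settled at $\pi$ is settled at every history $\pi v$.
\item If $\pi'\in C^J(\pi)$ and $I\supseteq J$, then $C^I(\pi')=C^I(\pi)$, and $I$ is settled at $\pi'$ if, and only if, it is settled at~$\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
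The coalition $N$ is settled vacuously. If $I$ and $J$ were settled and incomparable, then players $i\in I\setminus J$ and $k\in J\setminus I$ would be ahead of each other at $\pi$, against Lemma~\ref{lem:ahead}(ii). For (ii), every history in $C^J(\pi v)$ extends one in $C^J(\pi)$, so Lemma~\ref{lem:ahead}(i) applies. Item (iii) is immediate from the definitions.
\end{proof}

\subsection{Counting views}

Let $J^i(\pi)$ be the least coalition that is settled at $\pi$ and contains player~$i$. The action of $i$ will be chosen on the basis of the common knowledge of this coalition. The next lemma shows that a table of bounded size is enough for the purpose. We set
\[
\Delta:=n^2c^2|V| \qquad\text{and}\qquad M:=c\,\Delta^{n-1}.
\]

\begin{lemma}\label{lem:count}
For every coalition $J$, every $J$-class $C$, and every player $i\in J$, there are at most $M$ views of $i$ on the set $X=\{\pi\in C\mid J^i(\pi)=J\}$.
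\end{lemma}

\begin{proof}
We may assume that $X$ is nonempty, so $J$ is settled throughout~$C$. We prove the following claim by induction on $|I|$.

\smallskip
\emph{Let $i\in I\subseteq J$, and let $Y\subseteq C$ be an $I$-class on which each player in $J\setminus I$ has at most $c$ views. Then $i$ has at most $c\,\Delta^{|I|-1}$ views on $X\cap Y$.}
\smallskip

The lemma is the case $I=J$, $Y=C$. For the claim, choose a player $j\in I$ who has at most $c$ views on~$Y$. If $j=i$, we are done; this covers the case $|I|=1$. Otherwise, let $I':=I\setminus\{j\}$. Then $Y$ is a union of $I'$-classes, and each player in $J\setminus I'$ has at most $c$ views on~$Y$. The induction hypothesis applies to each of these $I'$-classes, so it suffices to show that at most $\Delta$ of them meet~$X$.

Let $Y'\subseteq Y$ be an $I'$-class that contains a history $\pi\in X$. Since $i\in I'\subsetneq J=J^i(\pi)$, the coalition $I'$ is not settled at~$\pi$. So there are a history $\pi'\in Y'$ and players $i'\in I'$ and $k\notin I'$ such that $i'$ is not ahead of $k$ at~$\pi'$. As $J$ is settled throughout $C$, we have $k\in J\setminus I'$, and hence $k$ has at most $c$ views on~$Y$. By Lemma~\ref{lem:ahead}(iii), for each pair $(i',k)$ there are at most $c^2|V|$ possibilities for the view $\beta^{i'}(\pi')$. This view determines $Y'$, because $i'\in I'$. So there are at most $n^2c^2|V|=\Delta$ possibilities for~$Y'$.
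\end{proof}

\subsection{The hierarchy of shadows}

For $\ell=1,\dots,n$, let $J_\ell(\pi)$ be the least coalition that is settled at $\pi$ and has at least $\ell$ members. The information of shadow~$\ell$ is described by the equivalence
\[
\pi\approx_\ell\pi' \quad:\Longleftrightarrow\quad J_\ell(\pi)=J_\ell(\pi')\ \text{ and }\ \pi'\in C^{J_\ell(\pi)}(\pi).
\]
Being ahead and being settled are first-order definable from regular relations, by Lemma~\ref{lem:regular}. Hence the signals $J^i$ and $J_\ell$ and the relations $\approx_\ell$ are regular.

\begin{lemma}\label{lem:shadow}
The equivalences $\approx_\ell$ have the following properties.
\begin{enumerate}[(i)]
\item If $\pi\approx_\ell\pi'$ and $\ell<n$, then $\pi\approx_{\ell+1}\pi'$.
\item If $\pi v\approx_\ell\pi'v'$, then $\pi\approx_\ell\pi'$.
\item The histories $\pi v$ with $\pi$ in a given $\approx_\ell$-class fall into at most $2^n n M\max_i|B^i|$ classes of~$\approx_\ell$.
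\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $J=J_\ell(\pi)=J_\ell(\pi')$. At both histories, every settled coalition with at least $\ell+1$ members includes~$J$. By Lemma~\ref{lem:settled}(iii), these coalitions and their classes are the same at $\pi$ and at~$\pi'$.

(ii) Let $J=J_\ell(\pi v)=J_\ell(\pi'v')$. Then $\pi'\in C^J(\pi)$. A coalition with at least $\ell$ members that is settled at $\pi$ is still settled at $\pi v$, so it includes $J$; the same holds for~$\pi'$. We conclude again by Lemma~\ref{lem:settled}(iii).

(iii) The given class fixes $J=J_\ell(\pi)$ and $C=C^J(\pi)$. Consider an extension $\pi v$ and let $J'=J_\ell(\pi v)$. Since $J$ is still settled at $\pi v$, we have $J'\subseteq J$. The coalitions with fewer than $\ell$ members that are settled at $\pi$ form a chain, so some player $i\in J'$ belongs to none of them. For this player, $J^i(\pi)=J$. By Lemma~\ref{lem:count}, there are at most $M$ possibilities for $\beta^i(\pi)$, and thus at most $M|B^i|$ for $\beta^i(\pi v)$. Finally, the $\approx_\ell$-class of $\pi v$ is determined by $J'$, $i$, and $\beta^i(\pi v)$.
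\end{proof}

Items (ii) and (iii) allow us to present $\approx_\ell$ by observations, as in the work of \citet{BD20} on information trees of bounded branching. Let $o_\ell(\pi v)$ be the number of the $\approx_\ell$-class of $\pi v$ among the classes that extend the class of $\pi$, and let $o_\ell(v_0)=1$. This signal is regular by Lemma~\ref{lem:signals}(ii). By induction on the length $t$ of two histories, using Lemma~\ref{lem:shadow}(ii), we obtain
\begin{equation}\label{eq:obs}
\pi\approx_\ell\pi' \quad\Longleftrightarrow\quad o_\ell(\pi[s])=o_\ell(\pi'[s])\ \text{ for } s=1,\dots,t.
\end{equation}

Next, we give each view of an actual player an address. Let $r^i(\pi):=|J^i(\pi)|$. For $J=J^i(\pi)$, let $x^i(\pi)\in\{1,\dots,M\}$ be the number of $P^i(\pi)$ among the information sets of $i$ in
\[
\{\pi'\in C^J(\pi)\mid J^i(\pi')=J\}.
\]
This set is indeed a union of information sets of $i$, by Lemma~\ref{lem:settled}(iii) applied to the coalition $\{i\}$. The signal $x^i$ is regular by Lemmas~\ref{lem:count} and~\ref{lem:signals}(ii). Since the settled coalitions form a chain, $J_r(\pi)=J^i(\pi)$ for $r=r^i(\pi)$. Therefore,
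\begin{equation}\label{eq:address}
\pi\sim^i\pi' \quad\Longleftrightarrow\quad r^i(\pi)=r^i(\pi'),\quad \pi\approx_{r^i(\pi)}\pi',\quad\text{and}\quad x^i(\pi)=x^i(\pi').
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a deterministic finite automaton whose state $q(\pi)$ after reading a history determines $\last(\pi)$ and the values of all signals $o_\ell$, $r^i$, and $x^i$. We define a game graph $G'$ for the shadows $1,\dots,n$. Its positions are the states $q(\pi)$, with initial position $q(v_0)$. Shadow~$\ell$ observes $(o_\ell,\dots,o_n)$, so $G'$ yields hierarchical observation. An action of a shadow is a table $\alpha$ that assigns an action $\alpha(i,x)\in A^i$ to each $i\in N$ and $x\in\{1,\dots,M\}$. There is a move from $q(\pi)$ to $q(\pi v)$ under the tables $(\alpha^1,\dots,\alpha^n)$ if $(\last(\pi),a,v)\in E$ for the profile $a$ given by
\[
a^i=\alpha^{r^i(\pi)}\bigl(i,x^i(\pi)\bigr).
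\]

Every profile $a\in A$ arises from some choice of tables. So the histories and plays of $G'$ are exactly the runs of the automaton on those of $G$, and we identify them. An $\omega$-regular winning condition on $G$ is then also one on~$G'$. By \eqref{eq:obs} and Lemma~\ref{lem:shadow}(i), the information sets of shadow~$\ell$ are the classes of~$\approx_\ell$.

Given a strategy profile $\sigma$ on $G'$, put
\begin{equation}\label{eq:translate}
s^i(\pi):=\sigma^{r^i(\pi)}(\pi)\bigl(i,x^i(\pi)\bigr).
\end{equation}
By the forward implication in \eqref{eq:address}, each $s^i$ is a strategy on~$G$, and by construction $s$ and $\sigma$ have the same outcomes. If $\sigma$ is finite-state, then each $s^i$ is a regular signal, and Lemma~\ref{lem:signals}(i) provides a Moore machine for it.

Conversely, given a profile $s$ on $G$, put $\sigma^\ell(\pi)(i,x):=s^i(\pi')$ if there is a history $\pi'\approx_\ell\pi$ with $r^i(\pi')=\ell$ and $x^i(\pi')=x$, and use a fixed action otherwise. By the backward implication in \eqref{eq:address}, the choice of $\pi'$ does not matter. Each $\sigma^\ell$ is constant on the classes of $\approx_\ell$, and \eqref{eq:translate} holds, so the outcomes are again the same.

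Hence, the game on $G$ has a winning profile if, and only if, the game on $G'$ has one. By Theorem~\ref{thm:classical}, we can decide this and, in the positive case, construct a finite-state winning profile on $G'$, which \eqref{eq:translate} turns into one on~$G$.
\end{proof}

Although we can find a bound on the slack when there is one, we cannot decide whether there is one. \citet{Gil18} proved that it is undecidable whether the permutation $g$ of $\Sigma^*$ computed by an invertible Mealy machine has finite order. Let Nature show an arbitrary word $u$ to player~$1$, and either $u$ or $g(u)$ to player~$2$. The $\{1,2\}$-classes then correspond to the orbits of $g$, and the slack is the size of the orbit. So it is bounded exactly when $g$ has finite order. In the next section, we give a sufficient condition that is decidable.

\section{Recurring Hierarchies}\label{sec:recurring}

We now turn to games in which the hierarchy may be lost for a while. It is convenient to consider each coalition on its own.

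\begin{definition}
A coalition $J$ is \emph{covered} at a history $\pi$ if it has a least informed member, that is, a player $i\in J$ with $P^j(\pi)\subseteq P^i(\pi)$ for all $j\in J$. It is \emph{recurrently covered} if every play has infinitely many prefixes at which it is covered.
\end{definition}

A history yields hierarchical information exactly when all coalitions are covered at it. Under recurring hierarchical information, all coalitions are therefore recurrently covered. The converse fails. Take three players, and in each round let two of them, chosen in rotation, receive independent private bits that are made public in the next round. Every coalition is covered infinitely often, but the two recipients are always incomparable.

The following lemma adapts the bound on gaps given by \citet{BMB18}.

\begin{lemma}\label{lem:gap}
It is decidable whether a coalition $J$ is recurrently covered. If it is, we can compute a number $K$ such that every history of length $T\ge K$ has a prefix of length at least $T-K$ at which $J$ is covered.
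\end{lemma}

\begin{proof}
The histories at which $J$ is covered form a regular set. Take a deterministic automaton for it that records the last position, and keep only the states and transitions used on histories. Then $J$ is recurrently covered if, and only if, no cycle consists of rejecting states only. In that case, we can take the number of states as~$K$.
\end{proof}

Being covered is a local property. If $J$ is covered at $\pi$, it need not be covered at the neighbours of $\pi$ in a chain, and there may be no round in which it is covered throughout a class. Nevertheless, the least informed members found at different histories and in different rounds can be combined into a single one.

\begin{lemma}\label{lem:chain}
Let $\pi_0,\dots,\pi_m$ be a $J$-chain of histories of length $T$, and let $t\le T$. Suppose that each $\pi_k$ with $0<k<m$ has a prefix of length at least $t$ at which $J$ is covered. Then there is a player in $J$ who has the same view at all of $\pi_0[t],\dots,\pi_m[t]$.
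\end{lemma}

\begin{proof}
We use induction on $m$, for all $t$ at once. For $m\le1$, the statement follows from perfect recall.

Let $m\ge2$. For each $0<k<m$, choose $t_k\ge t$ such that $J$ is covered at $\pi_k[t_k]$. Fix an index $k$ for which $s:=t_k$ is least, and let $i$ be a least informed member of $J$ at $\pi_k[s]$. The two chains $\pi_0,\dots,\pi_k$ and $\pi_k,\dots,\pi_m$ are shorter and, by the choice of $k$, they satisfy the hypothesis with $s$ in place of~$t$. So there are players $j,j'\in J$ such that
\[
\pi_0[s],\dots,\pi_k[s]\in P^{j}(\pi_k[s]) \qquad\text{and}\qquad \pi_k[s],\dots,\pi_m[s]\in P^{j'}(\pi_k[s]).
\]
Both sets are included in $P^i(\pi_k[s])$. Hence $i$ has the same view at all prefixes of length $s$, and thus at all prefixes of length~$t$.
\end{proof}

\begin{theorem}\label{thm:recurring}
If all coalitions in a game graph are recurrently covered, then the graph has bounded slack. Consequently, synthesis is finite-state solvable for such games under arbitrary $\omega$-regular winning conditions. This holds in particular for games with recurring hierarchical information.
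\end{theorem}

\begin{proof}
Let $K$ be the greatest of the numbers that Lemma~\ref{lem:gap} provides for the coalitions, and let $C$ be a $J$-class of histories of length~$T$. If $T<K$, every player $i$ has at most $|B^i|^K$ views on~$C$. Otherwise, we list all of $C$ in one $J$-chain, with repetitions, and apply Lemma~\ref{lem:chain} with $t=T-K$. We obtain a player $i\in J$ whose views on $C$ differ only in their last $K$ letters. So the slack is at most $\max_i|B^i|^K$, and Theorem~\ref{thm:main} applies.
\end{proof}

This proves the conjecture of \citet{BMB18}. With $K=0$, the same argument shows that dynamic hierarchical information implies slack one. Conversely, if $i$ has a single view on $C^{\{i,j\}}(\pi)$, then $P^j(\pi)\subseteq P^i(\pi)$. So the game graphs of slack one are exactly those with dynamic hierarchical information.

Regarding complexity, all our automata are obtained from first-order formulas with a fixed number of quantifier alternations, and the numbers $K$, $c$, and $M$ are elementary in $n$ and the size of~$G$. The translation into a game with hierarchical observation thus takes elementary time, and it preserves the number of players. Recurring hierarchies therefore cost at most a fixed number of exponentials more than the classical case, where the height of the tower grows with~$n$ \citep{PR79}.

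The theorem also completes a result of \citet{BMM17} on the logic ATL$^*$ with imperfect information and perfect recall. They show that model checking is decidable on any class of game structures that is closed under moving the initial position to a reachable one, and on which one can decide whether a given coalition can enforce a given $\omega$-regular objective. They also show that recurring hierarchical information is preserved by moving the initial position and by handing players over to Nature. Theorem~\ref{thm:recurring} supplies the remaining hypothesis.

\begin{corollary}
Model checking ATL$^*$ with imperfect information and perfect recall, in the semantics of \citet{BMM17}, is decidable on game structures with recurring hierarchical information.
\end{corollary}

\section{Limits of Decidability}

\subsection{Scenarios and dominoes}

In the games of this section, the actions have no influence on what is observed. A \emph{scenario} is a game graph in which every player has just one action, so Nature alone generates the play. Given a scenario and arbitrary action sets, we form a game graph whose positions also record the last action profile, invisibly to the players. Slack and inclusions between information sets depend only on which tuples of views occur, so they are the same as in the scenario. As a winning condition, we can use any $\omega$-regular property of a play of the scenario together with the actions chosen at its prefixes. We may also add \emph{blind} players, who have a single observation and a single action. A coalition with a blind member is always covered and has slack one.

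Like \citet{BM17}, we encode tilings along chains of indistinguishable histories. A \emph{domino system} is a finite set $D$ with two relations $\hor,\ver\subseteq D\times D$. A \emph{tiling} of a region $Z\subseteq\mathbb Z^2$ is a map $\tau\colon Z\to D$ such that $(\tau(x,y),\tau(x+1,y))\in\hor$ and $(\tau(x,y),\tau(x,y+1))\in\ver$ whenever the points involved are in~$Z$. A tiling of the plane is \emph{periodic} if it is invariant under shifts by $(p,0)$ and $(0,p)$ for some $p\ge1$.

\begin{theorem}[\citealp{GK72}; see also \citealp{BGG97}]
There is no decidable set of domino systems that contains all systems with a periodic tiling of the plane and no system without a tiling of the plane.
\end{theorem}

By compactness, a system that tiles arbitrarily large squares tiles the plane. To show that synthesis is undecidable for a class, it thus suffices to construct, from a domino system, a game in the class such that
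\begin{enumerate}[(D1)]
\item if there is a periodic tiling, then there is a finite-state winning profile, and
\item if there is a winning profile, then arbitrarily large squares can be tiled.
\end{enumerate}

\subsection{A logarithmic threshold}

One might hope to extend Theorem~\ref{thm:main} to games in which the slack grows slowly. The following theorem settles this for every rate of growth.

\begin{theorem}\label{thm:threshold}
Let $n\ge2$ and $f\colon\mathbb N\to[1,\infty)$, and consider the class of $n$-player games with $d_G(t)=O(f(t))$. If $\liminf_{t\to\infty}f(t)/\log t=0$, then synthesis is finite-state solvable for this class. Otherwise it is undecidable, already under safety conditions.
\end{theorem}

The first assertion follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:growth} below, by which all games in the class have bounded slack. The second follows from Lemma~\ref{lem:log}, after adding blind players.

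\begin{lemma}\label{lem:growth}
If $G$ has unbounded slack, then $d_G(t)\ge\lfloor\log_a t\rfloor$ for all $t\ge1$, where $a=2n^2|V|^{2n}$.
\end{lemma}

\begin{proof}
As $d_G$ is nondecreasing, it suffices to show that $d_G(a^L)\ge L$ for every $L\ge1$. Take a coalition $J$ and a $J$-class $C$ on which every member of $J$ has at least $L$ views.

We first extract a small witness $X\subseteq C$, starting from a single history. Suppose that some $i\in J$ has fewer than $L$ views on~$X$. Then the union $Y$ of the information sets of $i$ that meet $X$ is a proper subset of $C$. So there are $\pi'\in Y$ and $\pi''\in C\setminus Y$ with $\pi'\sim^j\pi''$ for some $j\in J$. We add both histories to $X$, which gives $i$ a new view. After at most $n(L-1)$ such steps, we have $m\le 2nL$ histories that are connected among themselves by $J$-chains, and on which every member of $J$ has at least $L$ views.

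Now we shorten these histories. For each round $s$, record their $m$ positions in that round and, for each player $i$, the equivalence on $\{1,\dots,m\}$ that tells which of their prefixes of length $s$ are related by~$\sim^i$. The equivalences can only become finer as $s$ grows, so at most $nm$ tuples of them occur, and there are at most $nm|V|^m$ different records. If two rounds $s<s'$ have the same record, we delete the rounds $s+1,\dots,s'$ from all $m$ histories. The results are histories again. Two of them are related by $\sim^i$ exactly when the originals were, because views that agree up to round $s$ also agree up to round~$s'$. Repeating this, we obtain a witness of length less than $nm|V|^m\le 2n^2L\,|V|^{2nL}\le a^L$.
\end{proof}

For the converse, we need chains that become arbitrarily long, but only after exponentially many rounds, whatever Nature does. We obtain them from the elementary fact that the multiplicative order of $2$ modulo $3^r$ is $2\cdot3^{r-1}$.

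\begin{lemma}\label{lem:log}
There is a two-player scenario $G$ with $d_G(t)\le\log_3t+3$ for all $t\ge1$, over which synthesis under safety conditions is undecidable.
\end{lemma}

\begin{proof}
Nature generates a \emph{lower} and an \emph{upper} word over $\{0,1,\star,\#\}$, one letter of each per round. The letter $\#$ occurs at the same places in both words and terminates nonempty \emph{blocks}, numbered $1,2,\dots$; a block may also go on forever. At first, all blocks consist of stars. At the first letter of some block $j$, Nature may \emph{open} the play. From then on, the blocks of the lower word consist of binary digits. The upper word still has stars in block $j$, and digits in all later blocks. If $j$ is odd, player~$1$ observes the lower word and player~$2$ the upper one; if $j$ is even, it is the other way round.

We read blocks as binary numbers, least significant digit first, with $\star$ counting as~$1$. In each block from $j$ on, Nature maintains a carry $\kappa\in\{0,1,2\}$, initially~$0$. It may emit a lower digit $\xi$ and an upper digit $\eta$, and pass to the carry $\kappa'$, if
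\[
3\xi+\kappa=\eta+2\kappa'.
\]
It may terminate the block only when the carry is~$0$. For any $\kappa$ and $\eta$, there is exactly one such pair $(\xi,\kappa')$, so this describes a finite graph without dead ends. After $\ell$ letters of such a block, the lower value $x$ and the upper value $y$ satisfy $3x\equiv y\pmod{2^\ell}$, so each determines the other. The terminated blocks that can be generated in this way are those with $3x=y$.

\paragraph{Slack.}
Fix a $\{1,2\}$-class of histories of length $t\ge 1$. They all have the same division into blocks; let $m$ be the number of blocks begun. Give a history the \emph{number} $j$ if it was opened in block $j$, and $m+1$ if it has not been opened. The \emph{level} of a view is the number of its first block of digits. If there is none, the level is whichever of $m+1$ and $m+2$ has the parity of the player.

A history with number $j$ has views of levels $j$ and $j+1$, and it is determined by $j$ and either of these views. Hence a view of level $j$ belongs to at most one history with number $j-1$, to at most one with number $j$, and to no other. The class is therefore a path of histories with consecutive numbers $j,\dots,j+e$, where the upper word of each is the lower word of the next.

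Suppose that $e\ge2$, and consider block $b=j+e-2$. It is terminated, since $b\le m-1$. Let $\ell$ be its length, and let $x$ be its value in the lower word of history~$j$. Each of the histories $j,\dots,b$ multiplies this value by $3$, and the upper word of history $b$ has stars in this block. So $3^{e-1}x=2^\ell-1$, whence $t\ge\ell\ge2\cdot3^{e-2}$. In any case, the class has $e+1\le\log_3t+3$ elements.

\paragraph{Reduction.}
The actions are dominoes. In a play opened in block $j$, let $p_b$ and $q_b$ be the actions chosen, on seeing the end of block $b$, by the observers of the lower and of the upper word. For all $b>j$, we require that $(p_b,q_b)\in\hor$ and $(p_b,p_{b+1})\in\ver$, whenever these actions exist. This is a safety condition.

For (D1), let $\tau$ be a periodic tiling. A player who first saw digits in block $j$ plays $\tau(j,b)$ at the end of block~$b$. This is winning, and it only requires counting blocks modulo the period.

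For (D2), let block $b$ have length $\ell_b=2\cdot3^b$. Let $u_j$ be the infinite word that has stars in the blocks $b<j$ and the integer $(2^{\ell_b}-1)/3^{b-j+1}$ in each block $b\ge j$. Then $u_j$ and $u_{j+1}$ are the lower and upper words of a play opened in block~$j$. In these plays, $u_j$ is always observed by the player with the parity of~$j$. Given a winning profile, let $\tau(j,b)$ be his action on $u_j$ at the end of block~$b$. Then $\tau$ tiles the region $\{(j,b)\mid 1\le j<b\}$, which contains arbitrarily large squares.
\end{proof}

\subsection{Every coalition matters}

At a single history, all coalitions are covered as soon as all pairs are. For the recurring condition, there is no such redundancy: Theorem~\ref{thm:recurring} needs its hypothesis for every coalition with at least two members.

\begin{theorem}\label{thm:coalitions}
Let $J\subseteq N$ with $|J|\ge2$. Synthesis is undecidable, already under safety conditions, for games in which every coalition other than $J$ is recurrently covered.
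\end{theorem}

The proof uses a path of histories that is subdivided over and over. For two processes, such a path also underlies the undecidability result of \citet{BBFGNS26}. Here, the players take turns in providing its links.

\begin{proof}
We let the players outside $J$ be blind, so only the proper subsets of $J$ need attention. For $|J|=2$, we can use Lemma~\ref{lem:log}. Let $J=\{1,\dots,m\}$ with $m\ge3$.

A position of the scenario consists of the round number modulo $m$, a pair $(i,j)$ of distinct members of $J$, called the \emph{left} and the \emph{right} player, and a flag. Initially the pair is $(1,2)$ and the flag is~$\fend$. In round $t$, the player $p\equiv t\pmod m$ is \emph{scheduled}. If $p\in\{i,j\}$, the pair and the flag do not change. Otherwise the history \emph{splits}: Nature moves either left, to the pair $(i,p)$, or right, to the pair $(p,j)$. The flags of the left and the right successor are given by
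\[
\fend\mapsto(\fstep,\fend),\qquad \fstep\mapsto(\fstep,\fcopy),\qquad \fcopy\mapsto(\fcopy,\fcopy).
\]
The two players in the current pair observe a blank, and the other members of $J$ observe the pair.

\paragraph{Information sets.}
List the histories of each length from left to right, according to the choices of Nature. We claim that, for consecutive histories $\pi,\pi'$, the right player of $\pi$ is the left player of $\pi'$, that $\{\pi,\pi'\}$ is an information set of this player, and that all other information sets of members of $J$ are singletons.

We argue by induction on the length. The leftmost successor of a history keeps its left player, the rightmost successor keeps its right player, and the two successors of a split share the scheduled player~$p$. This preserves the first assertion. Now consider an information set of a player $k\in J$.
\begin{itemize}
\item Let it be a singleton. If the history does not split, the set remains a singleton. If it splits and $k=p$, then $k$ sees a blank at both successors, which form a new information set. If it splits and $k\ne p$, then $k$ sees a blank at one successor and a pair at the other, or two different pairs.
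\item Let it consist of consecutive histories with pairs $(i,k)$ and $(k,j)$. Then $k$ sees a blank at the rightmost successor of the first and at the leftmost successor of the second. Further successors exist only if $k\ne p$. At these he sees $(i,p)$ with $i\neq p$, or $(p,j)$, so he can identify them.
\end{itemize}
This proves the claim.

Now let $I\subsetneq J$ be a coalition, and choose $p\in J\setminus I$. After each round in which $p$ is scheduled, he is in the current pair. Then all members of $I$ except at most one have singleton information sets, so $I$ is covered.

\paragraph{Reduction.}
The actions are dominoes, and the winning condition has three parts. At a history flagged $\fcopy$, the left and the right player choose the same domino. At a history flagged $\fstep$, their dominoes form a pair in~$\hor$. If two successive prefixes of a play are both flagged $\fstep$, the dominoes chosen there by the left player form a pair in~$\ver$.

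Read from left to right, the flags of the histories of length $t$ form a word in $(\fstep\,\fcopy^*)^{g(t)}\,\fend$, for some number $g(t)$. Since $m\ge3$, the rightmost history splits infinitely often, so the nondecreasing function $g$ tends to infinity. Moreover, the $k$-th history flagged $\fstep$ at length $t+1$ extends the $k$-th such history at length~$t$.

For (D2), let $\tau(k,t)$ be the domino that a winning profile prescribes to the left player at the $k$-th history flagged $\fstep$ of length~$t$. The domino of the right player at this history is passed on, through the information sets and the histories flagged $\fcopy$, to the left player at the next history flagged~$\fstep$. So $\tau$ tiles the region $\{(k,t)\mid 1\le k\le g(t)\}$, which contains arbitrarily large squares.

For (D1), let $\tau$ be a periodic tiling. For a history $\pi$ of length $t$, let $\lambda(\pi)$ count the histories flagged $\fstep$ strictly to its left. At $\pi$, the left player chooses $\tau(\lambda(\pi),t)$. The right player chooses $\tau(\lambda(\pi)+1,t)$ if the flag is $\fstep$, and $\tau(\lambda(\pi),t)$ otherwise. The other members of $J$ choose a fixed domino. By the claim, these choices are constant on information sets, and they satisfy the winning condition. Finally, $\lambda(\pi)$ equals the number of right moves along $\pi$ taken from positions flagged $\fend$ or~$\fstep$. So the choices are regular signals, and Lemma~\ref{lem:signals}(i) applies.
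\end{proof}

\subsection{Finite epistemic quotients}

An \emph{epistemic model} over a game graph is a set of histories of equal length, labelled by their last positions and equipped with the relations~$\sim^i$. Two models are \emph{homomorphically equivalent} if there are maps in both directions that preserve the labels and the relations. \citet{BKP11} showed that synthesis under observable winning conditions is finite-state solvable if the models arising in the game fall into finitely many equivalence classes. A natural approach to Theorem~\ref{thm:recurring} would be to remove observability from this criterion. We show that this is impossible.

\begin{theorem}\label{thm:epistemic}
There is a two-player scenario over which synthesis is undecidable, although, for every choice of action sets, there are only finitely many epistemic models up to homomorphic equivalence.
\end{theorem}

\begin{proof}
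Player~$1$ observes an arbitrary sequence of bits, and player~$2$ observes zeros, with one exception: in a round where player~$1$ observes $1$, Nature may show $1$ to player~$2$ as well, after which both observe zeros forever. From this round on, we call the history \emph{tested}.

\paragraph{Finiteness.}
In an epistemic model, group the views of player~$1$ by the round of their last~$1$, with a separate group for the view that has none. Player~$2$ confuses two histories exactly when both are untested, or both are tested and their views of player~$1$ are in the same group. Whether a history is tested is determined by its last position.

Let the \emph{type} of a view be the set of last positions of its histories in the model. Let the type of a group be the set of types of its views, and the type of the model the set of types of its groups. There are finitely many types. Between two models of the same type, we obtain a homomorphism by mapping each group to a group of the same type, each of its views to a view of the same type in that group, and each history to a history with the chosen view and the same last position.

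\paragraph{Winning condition.}
In each round $t\ge1$, that is, at the history of length $t$, each player chooses a letter from $D\cup\{\#\}$ and decides whether to raise an alarm. The first requirement is the following.
\begin{enumerate}[(W1)]
\item At untested histories, the players choose the same letter. At tested histories, they agree on the alarm.
\end{enumerate}
If a profile ensures (W1), the letters of player~$1$ form a word $w_1w_2\dots$ that does not depend on his observations. Moreover, once he has observed a $1$, his alarm in round $t$ depends only on $t$ and on the last round in which he observed a~$1$. The other requirements concern player~$1$ alone. We call $s$ a \emph{cell} if $w_s\in D$.
\begin{enumerate}[(W1)]
\setcounter{enumi}{1}
\item The word $w$ is an infinite sequence of finite nonempty \emph{rows} of dominoes, each followed by~$\#$. In each row, consecutive dominoes form a pair in $\hor$, and so do the last and the first.
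\item If he observes $1$ in exactly one round $s$, and $s$ is a cell, then he raises the alarm in some round $t\ge s$. For the least such $t$, the round $h(s):=t+1$ is a cell of the next row, and $(w_s,w_{h(s)})\in\ver$.
\end{enumerate}
A \emph{trail} is a sequence of cells, one in each row from some row on. Suppose that the rounds in which player~$1$ observes $1$ form a trail. A step from $s$ to $s'$ on this trail is \emph{early} if he raises no alarm in the rounds $s,\dots,s'-1$, it is \emph{punctual} if his first alarm in these rounds is in round $s'-1$, and it is \emph{late} otherwise.
\begin{enumerate}[(W1)]
\setcounter{enumi}{3}
\item Such a trail has infinitely many early steps if, and only if, it has infinitely many late steps.
\end{enumerate}
All four requirements are definable in monadic second-order logic on the play, so they are $\omega$-regular. Under a profile that ensures (W1)--(W3), every trail is realised by some play, and a step from $s$ to $s'$ is early, punctual, or late according to whether $s'<h(s)$, $s'=h(s)$, or $s'>h(s)$.

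\paragraph{Reduction.}
For (D1), let $\tau$ be a tiling with period~$p$. Both players spell the rows $\tau(1,k)\dots\tau(p,k)\#$ for $k=1,2,\dots$, and each raises the alarm when exactly $p$ rounds have passed since he last observed a~$1$. Then $h(s)=s+p+1$, and (W1)--(W3) hold. The place of a trail within its row, a number between $1$ and $p$, decreases at early steps, increases at late steps, and is otherwise unchanged. So (W4) holds as well.

For (D2), fix a winning profile. An \emph{orbit} is a trail with only punctual steps. Every cell starts an orbit, and two orbits that meet coincide from then on. Given two orbits, consider the trail that takes the later of their two cells in each row. It has no early steps, and it has a late step whenever the orbits exchange their order. By (W4), this happens only finitely often. So two orbits either coincide eventually, or one of them is eventually before the other in every row. This orders the orbits linearly, up to eventual coincidence.

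The order is finite. Otherwise it would contain an infinite increasing or decreasing sequence. By following each orbit of this sequence long enough and then stepping to the next, we would obtain a trail with infinitely many late steps and no early ones, or the reverse. Let $o_1,\dots,o_p$ represent all orbits; from some row on, they pass through distinct cells in this order.

Suppose that infinitely many rows contain a further cell. The orbit started by such a cell eventually joins some~$o_r$. So there are an index $r$ and infinitely many such cells that all join $o_r$ and all lie on the same side of it. A trail that again and again leaves $o_r$ for one of these cells, and then follows its orbit back to $o_r$, violates (W4).

Hence, from some row on, each row consists of exactly the cells of $o_1,\dots,o_p$. By (W3), the dominoes along each orbit are vertically compatible, and by (W2), the rows can be repeated horizontally. This gives a tiling of a half-plane.
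\end{proof}

\section{Discussion}

Hierarchical information tolerates a bounded error. As long as every coalition has a member who knows only boundedly more than what is commonly known, the game can be played by a fixed hierarchy of shadows, whatever the winning condition. Changing hierarchies and recurring hierarchies are both instances of this situation. The finiteness of the game graph enters in an essential way: once a player is sufficiently far ahead of another one, he stays ahead.

Our lower bounds concern classes of games. They determine the admissible growth of the slack and the coalitions for which recurrence must be required, but they do not classify individual game graphs. Indeed, some scenarios with unbounded slack are decidable. Suppose that player~$1$ observes a stream of bits, and that Nature decides at the outset, without telling him, whether player~$2$ sees the same stream or only blanks. The slack is exponential, yet splitting player~$2$ into one player for each case gives a hierarchy of three. A characterisation of the decidable scenarios remains open. It would have to separate this example from the one in Theorem~\ref{thm:epistemic}, although in both of them player~$1$ knows the view of player~$2$ up to two possibilities.

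Two further questions remain. We have located the complexity of synthesis under recurring hierarchical information only up to a fixed number of exponentials. And our players receive finitely many observations per round, whereas the messages of \citet{BBFGNS26} carry entire views. It would be interesting to know whether bounded slack ensures decidability for any number of processes in that setting too.

\begin{thebibliography}{99}

\bibitem[Berthon et~al.(2017)]{BMM17}
R.~Berthon, B.~Maubert, and A.~Murano.
Decidability results for ATL$^*$ with imperfect information and perfect recall.
In \emph{Proc.\ AAMAS}, 2017. arXiv:1805.12582.

\bibitem[Berwanger and Doyen(2020)]{BD20}
D.~Berwanger and L.~Doyen.
Observation and distinction. Representing information in infinite games.
In \emph{Proc.\ STACS}, 2020.

\bibitem[Berwanger, Kaiser, and Puchala(2011)]{BKP11}
D.~Berwanger, {\L}.~Kaiser, and B.~Puchala.
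A perfect-information construction for coordination in games.
In \emph{Proc.\ FSTTCS}, pages 387--398, 2011.

\bibitem[Berwanger and Mathew(2017)]{BM17}
D.~Berwanger and A.~B. Mathew.
Infinite games with finite knowledge gaps.
\emph{Information and Computation}, 254, 2017. arXiv:1411.5820.

\bibitem[Berwanger, Mathew, and Ramanujam(2016)]{BMR16}
D.~Berwanger, A.~B. Mathew, and R.~Ramanujam.
A retraction theorem for distributed synthesis.
arXiv:1604.07564, 2016.

\bibitem[Berwanger, Mathew, and van~den Bogaard(2018)]{BMB18}
D.~Berwanger, A.~B. Mathew, and M.~van~den Bogaard.
Hierarchical information and the synthesis of distributed strategies.
\emph{Acta Informatica}, 55, 2018. arXiv:1506.03883.

\bibitem[Blumensath and Gr\"adel(2000)]{BG00}
A.~Blumensath and E.~Gr\"adel.
Automatic structures.
In \emph{Proc.\ LICS}, 2000.

\bibitem[Bollig et~al.(2026)]{BBFGNS26}
B.~Bollig, P.~Bouyer-Decitre, M.~F\"ugger, D.~Ghosh, T.~Nowak, and N.~Sznajder.
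Distributed LTL synthesis under arbitrary message adversaries.
arXiv:2611.04561, 2026.

\bibitem[B\"orger et~al.(1997)]{BGG97}
E.~B\"orger, E.~Gr\"adel, and Y.~Gurevich.
\emph{The Classical Decision Problem}.
Springer, 1997.

\bibitem[B\"uchi and Landweber(1969)]{BL69}
J.~R. B\"uchi and L.~H. Landweber.
Solving sequential conditions by finite-state strategies.
\emph{Transactions of the AMS}, 138:295--311, 1969.

\bibitem[Finkbeiner and Schewe(2005)]{FS05}
B.~Finkbeiner and S.~Schewe.
Uniform distributed synthesis.
In \emph{Proc.\ LICS}, 2005.

\bibitem[Gillibert(2018)]{Gil18}
P.~Gillibert.
An automaton group with undecidable order and Engel problems.
\emph{Journal of Algebra}, 497:363--392, 2018.

\bibitem[Gurevich and Koryakov(1972)]{GK72}
Yu.~Sh. Gurevich and I.~O. Koryakov.
A remark on Berger's paper on the domino problem.
\emph{Siberian Mathematical Journal}, 13:319--321, 1972.

\bibitem[Kupferman and Vardi(2001)]{KV01}
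O.~Kupferman and M.~Y. Vardi.
Synthesizing distributed systems.
In \emph{Proc.\ LICS}, 2001.

\bibitem[Nayyar et~al.(2013)]{NMT13}
A.~Nayyar, A.~Mahajan, and D.~Teneketzis.
Decentralized stochastic control with partial history sharing: A common information approach.
\emph{IEEE Transactions on Automatic Control}, 58(7), 2013.

\bibitem[Peterson and Reif(1979)]{PR79}
G.~L. Peterson and J.~H. Reif.
Multiple-person alternation.
In \emph{Proc.\ FOCS}, 1979.

\bibitem[Pnueli and Rosner(1990)]{PR90}
A.~Pnueli and R.~Rosner.
Distributed reactive systems are hard to synthesize.
In \emph{Proc.\ FOCS}, 1990.

\end{thebibliography}

\end{document}
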